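\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\telque}{{\,;\,}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calD}{{\mathcal{D}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calI}{{\mathcal{I}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\calR}{{\mathcal{R}}}
\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\met}{{\mathbf{g}}}
\newcommand{\Tan}{T^{\mathrm{an}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
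\numberwithin{equation}{section}

\begin{document}

\title{The Hadamard form of interacting quantum fields\\
on curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-point function of a free field on a curved spacetime is described
by its wave front set and, more precisely, by its Hadamard form. For
interacting fields one has wave front set bounds and a short-distance
expansion, which leave the nature of the singularity on the light cone
undetermined. We prove that interacting fields also have a Hadamard form.
On any smooth globally hyperbolic spacetime of even dimension $d\ge4$, for
any polynomial scalar interaction and at any order of perturbation theory,
the two-point function of two local fields in a Hadamard state is, near the
diagonal, a finite sum of smooth functions times
$\sigma^{-N}\log^j\sigma$, where $\sigma$ is the squared geodesic distance.
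Half-integer powers occur in odd dimension. For renormalizable interactions
in four dimensions and analytic renormalization, $N$ does not depend on the
order, and the leading singularity depends neither on the state nor on the
geometry beyond the Penrose limit.
\end{abstract}

\section{Introduction}

This work originates in the renormalization of quantum fields on curved
spacetimes. All correlation functions are built there from the two-point
function $\omega$ of the free field, by means of products, pull-backs,
push-forwards and extensions to diagonals. We want to know which
singularities these operations produce.

The singularities of $\omega$ have two classical descriptions. The first is
the \emph{Hadamard form}~\cite{KW}. In four dimensions it reads
\begin{equation}\label{free}
\omega=\frac{U}{\sigma_+}+V\log\sigma_++\text{smooth},
\end{equation}
where $U$ and $V$ are smooth and $\sigma_+$ is the squared geodesic
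distance with a positive frequency prescription. It is the basis of
point-splitting and of the definition of covariant Wick powers. The second,
found by Radzikowski~\cite{Ra}, is a condition on the wave front set.

It is the second description that has been extended to interacting fields.
Brunetti, Fredenhagen and K\"ohler~\cite{BFK,BF} and Hollands and
Wald~\cite{HW1,HW2} used it to construct these fields to all orders.
Brouder, Dang and H\'elein~\cite{BDH} then showed that the operations
involved are continuous or hypocontinuous for the normal topology of the
spaces $\calD'_\Gamma$ of distributions with wave front set in a closed
cone $\Gamma$.

However, a wave front set locates a singularity without describing it. The
operator product expansion of Hollands~\cite{Ho} describes it
asymptotically when all points collapse to one, but gives no information at
two distinct points joined by a light ray. In Minkowski space this region
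is the subject of the light-cone expansion, established in perturbation
theory by Anikin, Zavialov and their collaborators~\cite{AZ,AZK}. On
general curved spacetimes we know only of computations at low order. The
closest to our subject are those of Hollowood and Shore~\cite{HS1,HS2}, who
found that one-loop corrections to high-frequency propagation are governed
by the Penrose plane wave limit of the metric.

We prove here that \eqref{free} extends to interacting fields, at the price
of higher powers of the logarithm. In even dimension, each perturbative
coefficient of the two-point function of two interacting local fields is
equal to a finite sum
\[
\sum_{j=0}^J U_j(x,y)\,\sigma_+^{-N}\log^j\sigma_+ .
\]
There is no remainder, the $U_j$ are smooth even on the diagonal, and the
identity holds on a neighborhood that does not depend on the order. The
metric is only smooth, the interaction need not be renormalizable, and the
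renormalization prescription is arbitrary (Theorem~\ref{main}). For
renormalizable interactions in four dimensions we also determine $N$ and
show that the leading coefficients depend only on the Penrose limit and on
the coupling, to all orders (Theorem~\ref{sharp}). We treat one scalar
field, and all statements are about formal power series.

The reason for these results is geometric. Write each propagator as a
superposition of oscillations $e^{i\sigma/\alpha}$ and, as in flat space,
regard a Feynman graph as a network with resistances $\alpha_e$. When two
vertices are held at $x$ and $y$, the total phase has a single critical
point. It places every vertex on the geodesic from $x$ to $y$, at the
affine parameter given by its electric potential. Whatever the curvature,
the critical value is $\sigma(x,y)$ times the conductance of the network.
The main difficulty is to apply the stationary phase method uniformly when
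the $\alpha_e$ tend to zero at unrelated rates.

After two examples and the statement of the results, we solve this problem
in Section~\ref{statsect} and integrate over the $\alpha_e$ in
Section~\ref{intsect}. Section~\ref{ansect} connects these integrals with
causal perturbation theory through Speer's analytic
renormalization~\cite{Sp1}, using the continuity theorems of~\cite{BDH}.
Analytic renormalization on manifolds was developed by Dang~\cite{Da} for
analytic spacetimes, by G\'er\'e, Hack and Pinamonti~\cite{GHP} with complex
powers of $\sigma$, and by Dang and Zhang~\cite{DZ} in the Riemannian case.
We need a version with Schwinger parameters and give its proof. The two
theorems are proved in Sections~\ref{hadsect} and~\ref{sharpsect}, and an
appendix contains auxiliary lemmas.

\section{Two examples}

Both examples are in four-dimensional Minkowski space.

Let $\theta(x,y)$ be smooth, flat on the diagonal and positive elsewhere.
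The distribution $\omega+\theta\sigma_+^{\,i}$ has only positive
frequencies in its wave front set. It has the same short-distance expansion
as $\omega$ to all orders, because $\sigma_+^{\,i}$ is bounded. Yet it
oscillates at the light cone and is not a sum of real powers and
logarithms of $\sigma$. Thus the Hadamard form is not a consequence of the
microlocal spectrum condition and the operator product expansion.

Next, add $\frac\lambda2(\partial_0\phi)^2$ to the massless free
Lagrangian. At spacelike separation the exact vacuum two-point function is
\[
\frac1{4\pi^2\sqrt{1+\lambda}}
\Big(\sigma+\frac{\lambda}{1+\lambda}(x^0-y^0)^2\Big)^{-1}.
\]
Its coefficient of $\lambda^k$ has a pole of order $k+1$ on the cone. So
$N$ must in general grow with the order, and a uniform bound requires
Lorentz invariance in addition to power counting.

\section{Interacting fields and their Hadamard form}

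Let $(M,\met)$ be a smooth globally hyperbolic spacetime of dimension
$d\ge3$ and signature $(-,+,\dots,+)$. For $x$ close to $y$, let
$(v^0,\mathbf v)$ be the components of $\exp_y^{-1}x$ in a time-oriented
orthonormal frame, and $\sigma(x,y)=|\mathbf v|^2-(v^0)^2$. We define
$\sigma_+^\mu\log^j\sigma_+$ by replacing $v^0$ with $v^0-i0$, using
principal branches, and pulling back by the submersion $(x,y)\mapsto v$.
This prescription is $\sigma+i0$ where $x\notin J^-(y)$ and $\sigma-i0$
where $y\notin J^-(x)$.

Let $\omega$ be a Hadamard two-point function for a Klein--Gordon operator
with real smooth potential. We use the following
properties~\cite{KW,Ra}. First, $\overline{\omega(x,y)}=\omega(y,x)$.
Second, if $(x,y;\xi,\xi')\in\WF(\omega)$, then $\xi$ and $-\xi'$ are null
covectors that are negative on future timelike vectors, and they are equal
if $x=y$. Third, near the diagonal and for $x\notin J^-(y)$, $\omega$
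coincides with the Feynman propagator
\begin{equation}\label{feynman}
\omega_F=a_1(\sigma+i0)^{1-d/2}+a_2\log(\sigma+i0)+a_3 .
\end{equation}
The $a_k$ are smooth and symmetric, and $a_2=0$ for odd $d$. On the cone,
$a_1$ is a universal constant times the square root of the van Vleck
determinant.

We recall the framework of~\cite{BF,HW1,BDF}. The algebra $\calA$ consists
of the polynomial functionals
$F[\phi]=\sum_p\langle F_p,\phi^{\otimes p}\rangle$ of
$\phi\in C^\infty(M)$, where $F_p$ is a symmetric compactly supported
distribution on $M^p$ and no point of $\WF(F_p)$ has all its $p$ covectors
in the same closed half of the causal cone. The involution is complex
conjugation and the product is
\[
F\star F'=\sum_k\frac1{k!}
\langle F^{(k)},\omega^{\otimes k}F'^{(k)}\rangle .
\]
A \emph{Hadamard functional} is a linear form
$\Lambda(F)=\sum_p\langle F_p,\Lambda_p\rangle$ with all $\Lambda_p$
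smooth. Every Hadamard state, quasi-free or not, is of this
type~\cite{HR}. A \emph{local field} is a polynomial in $\phi$ and its
derivatives with smooth coefficients. We denote by $\calL$ the space of
local fields with compactly supported coefficients.

\begin{dfn}
A \emph{time-ordered product} is a family of symmetric multilinear maps
$T_n:\calL^n\to\calA$ with the following properties.
\begin{itemize}
\item[(T1)] $T_0=1$ and $T_1(L)=\int_M L$.
\item[(T2)] $T_n(L_1,\dots,L_n)=T_k(L_1,\dots,L_k)\star
T_{n-k}(L_{k+1},\dots,L_n)$ if the supports of $L_1,\dots,L_k$ do not meet
the causal past of the other supports.
\item[(T3)] For local fields $\Phi_1,\dots,\Phi_n$ there are finitely many
\emph{kernels} $u_k\in\calD'(M^n)$ and local fields $\Phi_{k,v}$ such that,
for all $\chi_v\in\calD(M)$,
\[
T_n(\chi_1\Phi_1,\dots,\chi_n\Phi_n)[\phi]
=\sum_k\Big\langle u_k,\bigotimes_v\chi_v\Phi_{k,v}[\phi]\Big\rangle,
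\]
and $(x,\dots,x;\xi_1,\dots,\xi_n)\in\WF(u_k)$ implies $\sum_v\xi_v=0$.
\end{itemize}
\end{dfn}

Such products are constructed in~\cite{BF,HW2} by the Epstein--Glaser
induction. Condition (T1) means that Wick powers are ordered with respect
to $\omega$. Covariant Wick powers differ from these by lower powers with
smooth coefficients, so they are also local fields in our sense.

For an \emph{interaction} $L\in\lambda\calL[[\lambda]]$ put
$S(L)=\sum_n\frac{i^n}{n!}T_n(L,\dots,L)$. The \emph{interacting field}
attached to a local field $\Phi$ is
\[
\Phi_L(\chi)=-i\,\partial_\varepsilon\,
S(L)^{-1}\star S(L+\varepsilon\chi\Phi)\big|_{\varepsilon=0}.
\]
Condition (T2) implies Bogoliubov's relation~\cite{EG,BF}
\begin{equation}\label{bogo}
S(L_1+L+L_2)=S(L_1+L)\star S(L)^{-1}\star S(L+L_2)
\end{equation}
whenever $\supp L_1\cap J^-(\supp L_2)=\emptyset$. Local fields and
Hadamard functionals may also be formal series in $\lambda$. Our results
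are the following.

\begin{thm}\label{main}
Every point of $M$ has a neighborhood $O$ with this property. For every
time-ordered product, every interaction $L$, all local fields $\Phi,\Psi$
and every Hadamard functional $\Lambda$, each coefficient $W$ of the series
$\Lambda(\Phi_L(x)\star\Psi_L(y))$ can be written in $\calD'(O\times O)$ as
\begin{equation}\label{form}
W=\sum_{j=0}^J\big(U_j+U'_j\,\sigma_+^{1/2}\big)\,
\sigma_+^{-N}\log^j\sigma_+ ,
\end{equation}
with $N,J\in\bbN$ and $U_j,U_j'\in C^\infty(O\times O)$. If $d$ is even,
then $U_j'=0$.
\end{thm}

For a given $N$, the Taylor series of the coefficients along the cone are
determined by $W$ (Lemma~\ref{flatlem}). In dimension four, let
$\gamma:[0,1]\to M$ be a null geodesic and let $e_1,e_2$ be parallel
orthonormal fields orthogonal to $\dot\gamma$. The \emph{tidal matrix} of
$\gamma$ is the $2\times2$ matrix
$\met(\mathrm{Riem}(e_a,\dot\gamma)\dot\gamma,e_b)$, as a function on
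$[0,1]$. It is the profile of the Penrose limit along $\gamma$.

\begin{thm}\label{sharp}
Let $d=4$ and let $T$ be the analytic time-ordered product of
Section~\ref{ansect}. Let
\[
L=\sum_{k=0}^4g_k\phi^k+g_\Box\,\phi\Box\phi,\qquad
g_k,g_\Box\in\lambda\calD(M)[[\lambda]],
\]
and let $\Phi=\phi^m$, $\Psi=\phi^{m'}$ with $m,m'\ge1$ and $m+m'$ even.
Then the following holds at every order in $\lambda$.
\begin{itemize}
\item[(i)] Formula \eqref{form} is valid with $N=(m+m')/2$.
\item[(ii)] If $\Lambda(1)=0$, for instance if $\Lambda$ is the difference
of two Hadamard states, it is valid with $N=(m+m')/2-1$.
\item[(iii)] Let $\Lambda(1)=1$ and $g_\Box=0$. If $x\ne y$ are joined by a
null geodesic $\gamma$, the numbers $U_j(x,y)$ in \textup{(i)} are
universal functionals of $g_4\circ\gamma$ and of the tidal matrix of
$\gamma$.
\end{itemize}
\end{thm}

In particular, the two-point function of the field $\phi$ in the $\phi^4$
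theory is, at all orders, only logarithmically more singular than the free
one.

\section{Stationary phase on graphs}\label{statsect}

Fix a point of $M$ and a convex normal neighborhood of it. Choose
coordinates centered at this point, with $\partial_0$ future directed and
$\met(0)=\eta=\mathrm{diag}(-1,1,\dots,1)$. Norms and dot products are
Euclidean. Near the origin Taylor's formula gives
\begin{equation}\label{qform}
\sigma(z,z')=q(z,z')[z-z',z-z'],\qquad q(0,0)=\eta,
\end{equation}
with $q$ a smooth symmetric matrix. Let $\Omega$ be a causally convex open
neighborhood of the origin contained in $\{|z|<\delta\}$. The letter $C$,
without index, denotes constants that depend neither on $\delta$ nor on the
graph. For $x,y\in\Omega$, the geodesic $\gamma:[0,1]\to M$ from $x$ to $y$
depends smoothly on $(x,y)$ and satisfies
$|\gamma|+|\dot\gamma|\le C\delta$.

Let $G$ be a finite connected graph with vertex set $\{0,1\}\sqcup V$ and
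edge set $E$. Each edge $f$ has two distinct ends $f^\pm$, and multiple
edges are allowed. We call $0$ and $1$ the \emph{terminals}. For a function
$h$ on the vertices and $\alpha\in(0,1]^E$ we put
\[
\nabla_fh=h_{f^+}-h_{f^-},\qquad
D(h)=\sum_{f\in E}\frac{|\nabla_fh|^2}{\alpha_f}.
\]
The \emph{potential} $p$ minimizes $D$ among real functions with $p_0=0$
and $p_1=1$. It is harmonic on $V$ and takes its values in $[0,1]$. The
\emph{conductance} is $\kappa(\alpha)=D(p)$. We study the integral
\begin{equation}\label{defK}
K(\alpha,x,y)=\int_{\Omega^V}e^{i\Theta_\alpha(z)}\,b(\alpha,z)
\prod_{v\in V}dz_v,\qquad
\Theta_\alpha(z)=\sum_{f\in E}\frac{\sigma(z_{f^+},z_{f^-})}{\alpha_f},
\end{equation}
where $z_0=x$ and $z_1=y$. The amplitude $b$ is smooth on
$[0,1]^E\times\Omega^2\times\Omega^V$ and vanishes when $(z_v)_{v\in V}$ is
outside a fixed compact set.

\subsection{Sectors}

We use sectors of the type introduced by Speer~\cite{Sp2}. Add to $G$ an
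edge $e_*$ between the terminals. The \emph{blocks} of a set of edges are
the classes of the equivalence relation ``to be equal or to lie on a common
cycle''. Let $\alpha$ have distinct coordinates and split $E\cup\{e_*\}$
into blocks. In each block other than $\{e_*\}$, select the edge $e\in E$
with the largest $\alpha_e$, call this block $H_e$, and repeat the
procedure with $H_e\setminus\{e\}$.

Every $e\in E$ receives a block $H_e$, and two such blocks are nested or
disjoint. A given family $(H_e)$ is obtained exactly when
$\alpha_f<\alpha_e$ for all $e$ and all $f\in H_e\setminus\{e,e_*\}$. These
inequalities define a \emph{sector}, which is parametrized by
\[
\alpha_f=\prod_{e\telque f\in H_e}t_e,\qquad t\in(0,1)^E,\qquad
\frac{d\alpha}{\alpha}=\frac{dt}{t}.
\]
The sectors partition the cube up to a null set.

Let $E_0=\{e\in E\telque H_e=\{e\}\}$. A block with at least two edges
stays connected when one edge is deleted, and spanning trees of the blocks
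of a connected graph combine to a spanning tree. By induction from the
smallest blocks, $E_0\cup\{e_*\}$ is a spanning tree whose intersection
with each $H_e$ is a spanning tree of $H_e$.

We call $e$ and $H_e$ \emph{hard} if $e_*\in H_e$. The hard blocks form a
nonempty chain, and $\bar\alpha=\prod_{e\text{ hard}}t_e$ is the smallest
parameter of a hard edge. The rest of the section is devoted to the
following result.

\begin{thm}\label{stat}
If $\delta$ is small enough, independently of $G$, then in every sector
\[
K(\alpha,x,y)=e^{i\kappa(\alpha)\sigma(x,y)}\,A(t,x,y)
\prod_{e\in E_0}\alpha_e^{d/2},\qquad
\kappa(\alpha)=\frac{\kappa_0(t)}{\bar\alpha},
\]
where $A$ is smooth on $[0,1]^E\times\Omega^2$ and $\kappa_0$ is smooth and
positive on $[0,1]^E$. The linear map $b\mapsto A$ is continuous for the
$C^\infty$ topologies.
\end{thm}

\subsection{The potential}

Write $t_e=\tau_e^2$ and $\rho_f=\prod_{e\telque f\in H_e}\tau_e$, so that
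$\alpha_f=\rho_f^2$. We allow both signs of $\tau_e$. An $\bbR^d$-valued
function $h$ on the vertices with $h_0=h_1=0$ is determined by the free
coordinates
\[
w_e=\nabla_eh/\rho_e,\qquad e\in E_0 .
\]
The Jacobian of $w\mapsto h$ is $\prod_{e\in E_0}\alpha_e^{d/2}$. We define
\[
\mathbf h_f=(h_{f^+},h_{f^-}),\qquad
\ell_f=\frac{\nabla_fh}{\rho_f},\qquad
\mathbf m_f=\frac{\nabla_fp}{\rho_f}\,\mathbf h_f .
\]
They are linear in $w$. The coefficients of $h$ are polynomials in $\tau$.
So are those of $\ell_f$, because the path joining the ends of $f$ in the
tree lies in $H_f$, and $\rho_e/\rho_f$ is a monomial for $e\in H_f\cap E$.
Hence $D(h)=\sum_f|\ell_f|^2=w\cdot Q(\tau)w$, where $Q$ is a polynomial
matrix and $Q\ge1$ for all $\tau\in\bbR^E$.

\begin{lem}\label{potlem}
\textup{(i)} $\sum_f|\mathbf m_f|^2\le8D(h)$.

\textup{(ii)} $1/|E|\le\bar\alpha\kappa\le|E|$.

\textup{(iii)} The functions $p_v$, $\bar\alpha\kappa$ and the coefficients
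of $\mathbf m_f$ extend smoothly to all $\tau\in\bbR^E$.
\end{lem}

\begin{proof}
(i) This is a discrete Caccioppoli inequality. We may take $h$ scalar.
Denote by a bar the mean over the two ends of an edge. Since $p$ is
harmonic and $ph^2$ vanishes at the terminals,
\[
0=\sum_f\frac{\nabla_fp\,\nabla_f(ph^2)}{\alpha_f}
=\sum_f\frac{(\nabla_fp)^2\,\overline{h^2}
+2\bar p\,\bar h\,\nabla_fp\,\nabla_fh}{\alpha_f}.
\]
Let $\Sigma=\sum_f(\nabla_fp)^2\overline{h^2}/\alpha_f
=\frac12\sum_f|\mathbf m_f|^2$. As $|\bar p|\le1$ and
$\bar h^2\le\overline{h^2}$, the Cauchy--Schwarz inequality gives
$\Sigma\le2\sqrt{\Sigma D(h)}$, that is $\Sigma\le4D(h)$.

(ii) The smallest hard block contains a path of $G$ between the terminals
on which $\alpha_f\le\bar\alpha$. This gives the lower bound. Any path
between the terminals forms a cycle with $e_*$, so the first of its edges
to be deleted is hard. Removing the hard edges therefore separates the
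terminals. Using the indicator function of the component of $1$ as a
competitor for $p$ gives the upper bound.

(iii) Write $p$ as a fixed function with the same boundary values plus a
function vanishing at the terminals. In the coordinates $w$, the latter
solves a linear system with matrix $Q(\tau)$, whose right-hand side is a
Laurent polynomial in $\tau$. Each function in the statement is thus a
Laurent polynomial divided by a power of $\det Q\ge1$. It is bounded on
$(0,1)^E$, by (i), (ii) and $0\le p\le1$. A Laurent polynomial that is
bounded on $(0,1)^E$ is a polynomial.
\end{proof}

\subsection{Proof of the stationary phase theorem}

\paragraph{Strategy of the proof.}
We center the integral at the critical point and use the variables $w$.
The phase is not a symbol in $w$ uniformly in $\tau$, since moving a
cluster of vertices changes the metric seen by the edges inside it. We
therefore integrate by parts along a single vector field, which reverses
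the time component of the displacement. This field does not increase the
growth in $w$, and it turns the indefinite phase into a positive function.

\medskip
\emph{Step 1. The critical point.} Put $z_v^*=\gamma(p_v)$. It is a smooth
function of $(\tau,x,y)$. We have
$\sigma(\gamma(r),\gamma(r'))=(r-r')^2\sigma(x,y)$, and at this pair of
points the gradient of $\sigma$ in the first variable is
$2(r-r')\dot\gamma(r)$. The gradient of $\Theta_\alpha$ in $z_v$ at $z^*$
is therefore $2\dot\gamma(p_v)\sum(p_v-p_{v'})/\alpha_f$, the sum being
over the edges $f$ from $v$ to a neighbor $v'$. It vanishes for $v\in V$.
Thus $z^*$ is critical and
\[
\Theta_\alpha(z^*)=\kappa(\alpha)\,\sigma(x,y).
\]
With $z=z^*+h$ and $\psi=\Theta_\alpha(z)-\Theta_\alpha(z^*)$, the formula
of the theorem holds with $A=\int e^{i\psi}\,b\,dw$. We must show that $A$
is smooth.

\emph{Step 2. The phase.} Let $\calP_k$ be the space of functions of
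$(\tau,x,y,w)$ of the form $\sum_{|\beta|\le k}c_\beta(\tau,z)w^\beta$,
where $z=z^*+h$ and $c_\beta$ is smooth on
$[-1,1]^E\times\Omega^2\times\Omega^V$. Note that $h=z-z^*$ belongs to
$\calP_0$. The vector field
\[
Y=\sum_{e\in E_0}(\eta w_e)\cdot\partial_{w_e}
\]
satisfies $Yz=\eta h$, so that $Y\calP_k\subset\calP_k$. A derivative in
$\tau$, $x$ or $y$ at fixed $w$ maps $\calP_k$ to $\calP_{k+1}$.

Let $z^r=z^*+rh$ for $0\le r\le1$. We have
$\nabla_fz^*=(\nabla_fp)\theta_f$, where $\theta_f$ is the mean of
$\dot\gamma$ between $p_{f^-}$ and $p_{f^+}$. Hence the tensor
\[
\mathbf n_f=\mathbf h_f\otimes\frac{\nabla_fz^r}{\rho_f}
=\mathbf m_f\otimes\theta_f+r\,\mathbf h_f\otimes\ell_f
\]
belongs to $\calP_1$ by Lemma~\ref{potlem}(iii), and
$|\mathbf n_f|\le C\delta(|\mathbf m_f|+|\ell_f|)$. Let $\iota$ be either
the identity matrix or $\eta$. Differentiating \eqref{qform} twice gives
\[
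d^2\Theta_\alpha(z^r)[h,\iota h]=\sum_f\Big(2q[\ell_f,\iota\ell_f]
+q_1[\mathbf n_f,\ell_f]+q_2[\mathbf n_f,\mathbf n_f]\Big).
\]
Here the coefficients of the bilinear forms $q_1$ and $q_2$ are fixed
combinations of first and second derivatives of $q$, and all three forms
are evaluated at $(z^r_{f^+},z^r_{f^-})$.

For $\iota=1$, Taylor's formula shows that $\psi\in\calP_2$. For
$\iota=\eta$ we use $q[\ell,\eta\ell]\ge(1-C\delta)|\ell|^2$ and
Lemma~\ref{potlem}(i), and find
\begin{equation}\label{positive}
Y\psi=\int_0^1d^2\Theta_\alpha(z^r)[h,\eta h]\,dr
\ge(2-C\delta)D(h)\ge|w|^2
\end{equation}
as soon as $C\delta\le1$. This extends by continuity to the points where
some $\tau_e$ vanish. It also shows that, for fixed $\alpha$, the critical
point $z^*$ is nondegenerate and that $\Omega^V$ contains no other.

\emph{Step 3. Integration by parts.} The operator
$\calR=(1+Y\psi)^{-1}(1-iY)$ leaves $e^{i\psi}$ fixed, and $Y$ has constant
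divergence. By induction,
\[
({}^t\calR)^kb=\frac{b_k}{(1+Y\psi)^{2k}},\qquad b_k\in\calP_{2k},
\]
where the coefficients of $b_k$ are linear in the derivatives of $b$. By
\eqref{positive}, the derivatives of order $l$ in $(\tau,x,y)$ of
$e^{i\psi}({}^t\calR)^kb$ are $O((1+|w|)^{3l-2k})$, uniformly in
$\tau\in[-1,1]^E$ and locally uniformly in $(x,y)$. Since
$A=\int e^{i\psi}({}^t\calR)^kb\,dw$ for every $k$, the function $A$
extends smoothly to $[-1,1]^E\times\Omega^2$ and depends continuously on
$b$.

Finally, $A$ and $\kappa_0=\bar\alpha\kappa$ depend on $\tau$ only through
$\alpha$, so they are even in each $\tau_e$. By Whitney's theorem on even
functions~\cite{Wh}, they are smooth functions of $t$. \qed

\section{Integration over the Schwinger parameters}\label{intsect}

Fix exponents $k_e\in\bbZ+\frac d2\bbZ$. When all $\re s_e$ are large, we
define the continuous function
\begin{equation}\label{defI}
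\calI(s;x,y)=\int_{[0,1]^E}K(\alpha,x,y)\prod_{e\in E}
\alpha_e^{s_e+k_e}\,\frac{d\alpha}\alpha .
\end{equation}
For a block $H$ of a sector, put
\[
s(H)=\sum_{f\in H\cap E}s_f,\qquad
\nu(H)=\sum_{f\in H\cap E}k_f+\frac d2\,|H\cap E_0| .
\]
If $H$ is hard, $|H\cap E_0|$ is the number of its vertices that belong to
$V$. Let $\calU=\{s\in\bbC^E\telque\re s_e>-1\text{ for all }e\}$. Let
$\Pi(s)$ be the product, over all sectors and all $e$, of the finitely many
functions $s(H_e)+\nu(H_e)+j$, $j\in\bbN$, that have a zero in $\calU$.

Let $\dot\Omega^2$ be the complement of the diagonal in $\Omega^2$. We have
$d\sigma\ne0$ there. We denote by $\calH_N$ the space of distributions on
$\dot\Omega^2$ of the form \eqref{form} with $\sigma+i0$ in place of
$\sigma_+$. The coefficients are required to be smooth on all of
$\Omega^2$, and $U_j'=0$ if $d$ is even.

\begin{prop}\label{intprop}
\textup{(i)} For $x\in\Omega$, the function $\Pi(s)\calI(s;x,x)$ extends
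holomorphically to $\calU$. It is continuous in $b$, locally uniformly
in~$s$.

\textup{(ii)} The function $\Pi\calI$ extends holomorphically to $\calU$
with values in $\calD'(\dot\Omega^2)$. If $N\in\bbN$ and $\nu(H)\ge-N$ for
all hard blocks of all sectors, then its Taylor coefficients at $s=0$
belong to $\calH_N$.
\end{prop}

\begin{proof}
We treat one sector at a time.

\emph{Step 1. A Mellin transform.} Put $\mu_e=s(H_e)+\nu(H_e)-\zeta$ if $e$
is hard and $\mu_e=s(H_e)+\nu(H_e)$ otherwise. Let
\begin{equation}\label{mellin}
\calM(s,\zeta;x,y)=\int_{[0,1]^E}\kappa_0(t)^\zeta A(t,x,y)
\prod_et_e^{\mu_e}\,\frac{dt}t .
\end{equation}
We continue it meromorphically to $\calU\times\bbC$ by applying in each
variable the identity
\[
\int_0^1t^{\mu-1}\varphi\,dt
=\frac{\varphi(1)}\mu-\frac1\mu\int_0^1t^{\mu}\varphi'\,dt
\]
as often as needed. The denominators are products of distinct factors
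$\mu_e+j$, $j\in\bbN$. Since $\sigma(x,x)=0$, the contribution of the
sector to $\calI(s;x,x)$ is $\calM(s,0;x,x)$. This proves (i).

Each derivative of $\kappa_0^\zeta A$ costs a factor $1+|\zeta|$. For a
hard variable this factor is compensated by the new denominator. For the
other variables, the number of integrations by parts does not depend on
$\zeta$. Therefore, in each vertical strip and for $|\im\zeta|$ large,
\begin{equation}\label{growth}
\Pi\calM=O(|\im\zeta|^{l_0}),
\end{equation}
locally uniformly in $(s,x,y)$, where $l_0$ does not depend on the strip.
All derivatives in $(s,x,y)$ satisfy this bound with the same $l_0$.

\emph{Step 2. Continuation.} In the formula of Theorem~\ref{stat}, replace
$\sigma(x,y)$ by an independent variable $\varsigma$ with
$\im\varsigma>0$. The Mellin representation of the exponential turns the
contribution of the sector to $\Pi\calI$ into
\begin{equation}\label{barnes}
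\frac1{2\pi i}\int_{\re\zeta=-r_0}\Gamma(-\zeta)\,(-i\varsigma)^\zeta\,
\Pi(s)\calM(s,\zeta;x,y)\,d\zeta .
\end{equation}
We take $r_0>0$ so large that $\re\mu_e>0$ on this line for all hard $e$
and all $s\in\calU$. By Stirling's formula, on vertical lines avoiding the
poles,
\begin{equation}\label{stirling}
\Gamma(-\zeta)(-i\varsigma)^\zeta=O\big(|\varsigma|^{\re\zeta}
(1+|\zeta|)^{-\re\zeta-1/2}e^{-|\im\zeta|\im\varsigma/|\varsigma|}\big).
\end{equation}
So \eqref{barnes} is holomorphic in $s\in\calU$. For bounded $\varsigma$,
it is bounded together with all its $(x,y)$-derivatives by one fixed power
of $1/\im\varsigma$, locally uniformly in $(s,x,y)$.

It therefore has a boundary value on
$\bbR\times\Omega^2$~\cite[Theorem~3.1.11]{Hor}, all of whose
$(x,y)$-derivatives have the same finite order. This boundary value is
locally bounded, hence holomorphic, with values in the space of
distributions whose wave front set consists of multiples of $d\varsigma$.
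On this space the pull-back to $\dot\Omega^2$ by
$(x,y)\mapsto(\sigma(x,y),x,y)$ is defined and
continuous~\cite[Proposition~5.1]{BDH}. This continues $\Pi\calI$ to
$\calU$.

\emph{Step 3. Expansion.} Apply $\partial_s^\beta$ to \eqref{barnes} at
$s=0$. The poles of the integrand lie in $\bbN$ and in the sets
$\nu(H)+\bbN$ with $H$ hard. Their orders are at most $J+1$, where
$J=|E|+|\beta|$. Move the contour to $\re\zeta=r\in\bbN+\frac14$. The
residues give
\[
\sum_{-N\le\mu<r}\ \sum_{j\le J}c_{\mu j}(x,y)\,
\varsigma^\mu\log^j\varsigma,\qquad \mu\in\bbZ+\tfrac d2\bbZ,
\]
with $c_{\mu j}\in C^\infty(\Omega^2)$. By \eqref{growth} and
\eqref{stirling}, the remaining integral is of class $C^l$ up to the real
axis if $r>l_0+l+1$.

By Borel's lemma, there are smooth functions $U_j$ and $U_j'$ of
$(\varsigma,x,y)$ such that $(U_j+U_j'\varsigma^{1/2})\varsigma^{-N}$ has
the expansion $\sum_\mu c_{\mu j}\varsigma^\mu$ at $\varsigma=0$. What is
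left over is of class $C^l$ for every $l$. We multiply it by $\varsigma^N$,
add it to $U_0$, and substitute $\varsigma=\sigma(x,y)$.
\end{proof}

\paragraph{Auxiliary edges.}
The proposition also applies to graphs that are not connected. Let
$\chi_1\in\calD((0,1))$ with $\int\chi_1\,d\alpha/\alpha=1$. The identity
\begin{equation}\label{aux}
1=\int_0^1e^{i\sigma/\alpha}\,
\big[\alpha^{-k}\chi_1(\alpha)e^{-i\sigma/\alpha}\big]\,
\alpha^k\,\frac{d\alpha}\alpha
\end{equation}
allows us to insert an \emph{auxiliary edge} between any two vertices,
because the bracket is smooth up to $\alpha=0$. We take $k$ so large that
every block containing such an edge has $\nu(H)>|E|$. These blocks then
play no role in $\Pi$ or in the condition on $N$, and we set $s_e=0$ on
auxiliary edges.

\section{The analytic time-ordered product}\label{ansect}

Let $\chi_0$ be smooth on $[0,1]$, equal to $1$ near $0$ and to $0$ near
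$1$. For $\im\varsigma>0$ and modulo entire functions of $\varsigma$, the
integral $\int_0^1\alpha^{-k}e^{i\varsigma/\alpha}\chi_0\,d\alpha/\alpha$
equals $\Gamma(k)(-i\varsigma)^{-k}$ if $k>0$ and $-\log\varsigma$ if
$k=0$. By \eqref{feynman} and \eqref{aux}, there is therefore a smooth
function $a(\alpha,x,y)$ such that the oscillatory integral
\begin{equation}\label{reg}
\Delta_s(x,y)=\int_0^1e^{i\sigma(x,y)/\alpha}\,a(\alpha,x,y)\,
\alpha^{s+1-d/2}\,\frac{d\alpha}\alpha
\end{equation}
satisfies $\Delta_0=\omega_F$ for $x\ne y$. The function $a$ is symmetric
in $(x,y)$, it vanishes near $\alpha=1$, and $a(0,\cdot)$ is a constant
times $a_1$. We fix it once and for all near the diagonal of $M$. On
$\dot\Omega^2$, the family $\Delta_s$ is entire with values in the
distributions whose wave front set consists of positive multiples of
$d\sigma$.

Let $G$ be a graph with vertices $1,\dots,n$, each edge of which carries a
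differential operator $P_e$ in its two end variables. Its regularized
amplitude is
\[
u_G(s)=\prod_e(P_e\Delta_{s_e})(z_{e^+},z_{e^-}).
\]
When all $\re s_e$ are large, this is a continuous function on $\Omega^n$
of the form
\begin{equation}\label{uG}
\int_{[0,1]^E}e^{i\Theta_\alpha(z)}\,b(\alpha,z)\prod_e
\alpha_e^{s_e+k_e}\frac{d\alpha}\alpha,\qquad
k_e=1-\frac d2-\operatorname{ord}P_e .
\end{equation}

\subsection{The wave front set of the amplitudes}

For $|c|\le4\delta$ consider the vector field $X_c(z)=\eta z+c$, acting on
all vertices simultaneously. We decrease $\delta$ one last time, so that
\eqref{qform} gives on $\Omega^2$
\begin{equation}\label{monotone}
X_c\sigma\ge|z-z'|^2,\qquad |X_c^k\sigma|\le C_k|z-z'|^2,
\end{equation}
and so that the two fields $X_\pm$ obtained for $c=\pm4\delta\partial_0$
are timelike. Define the closed cone
\[
\Gamma_n=\Big\{(z;\xi)\in T^*\Omega^n\setminus0\telque
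\sum_v\xi_v\cdot X_c(z_v)\ge0\text{ for all }|c|\le4\delta\Big\}.
\]
Over the total diagonal, its points satisfy $\sum_v\xi_v=0$, as one sees by
taking $c$ of length $4\delta$ opposite to this sum.

\begin{lem}\label{conelem}
For a polynomial $\Pi$ as in Section~\ref{intsect}, the function $\Pi u_G$
extends holomorphically to $\calU$ with values in
$\calD'_{\Gamma_n}(\Omega^n)$.
\end{lem}

\begin{proof}
Place two terminals at the origin and join them to all the vertices by
auxiliary edges. The value of $u_G(s)$ on a test function then has the form
$\calI(s;0,0)$. By Proposition~\ref{intprop}(i), $\Pi u_G$ extends with
values in $\calD'(\Omega^n)$.

Let $(\bar z;\bar\xi)\notin\Gamma_n$ with $\bar\xi\ne0$. There are $c$ and
$\varepsilon>0$ such that
$\sum_v\xi_v\cdot X_c(z_v)\le-\varepsilon|\xi|$ in a conic neighborhood of
this point. There, by \eqref{monotone}, the phase
$\psi=\Theta_\alpha-\xi\cdot z$ satisfies
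\[
X_c\psi\ge D(z)+\varepsilon|\xi|,\qquad |X_c^k\psi|\le C_k'X_c\psi,
\]
uniformly in $\alpha$. Repeated integration by parts with
$(iX_c\psi)^{-1}X_c$ shows that the functions $e^{i\Theta_\alpha}b$ form a
bounded set of $\calD'_{\Gamma_n}$. By \eqref{uG}, so do the $u_G(s)$ with
all $\re s_e$ large. We conclude by Lemma~\ref{twoconst}.
\end{proof}

\subsection{Finite parts}

We recall Speer's finite part~\cite{Sp1}. Let $u$ be such that $\Pi u$ is
holomorphic near $s=0$. For an ordering $e_1,e_2,\dots$ of the edges, take
the mean of $u$ over a small torus $|s_{e_j}|=r_j$ with
$r_j>r_1+\dots+r_{j-1}$. This torus avoids the poles, and the mean does not
depend on the radii. Let $\FP u$ be the average of these means over all
orderings. It has two properties.
\begin{itemize}
\item[(F1)] $\FP u$ is a finite linear combination of Taylor coefficients
of $\Pi u$, and it equals $u(0)$ if $u$ is holomorphic. Indeed, the torus
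is invariant under $s\mapsto e^{i\vartheta}s$, so only the homogeneous
component of degree zero of $u$ contributes.
\item[(F2)] For a separately continuous product of factors that depend on
disjoint sets of variables, $\FP$ is the product of the finite parts.
Indeed, a uniformly random ordering induces independent uniformly random
orderings of disjoint subsets.
\end{itemize}

For $L_1,\dots,L_n\in\calL$ supported in $\Omega$, we expand the formal
time-ordered product by Wick's theorem, as a sum over graphs whose edges
join distinct vertices. In each term we replace the product of
differentiated propagators by $\FP u_G$. This defines symmetric multilinear
maps $\Tan_n$.

\begin{prop}\label{anprop}
The family $\Tan$ is a time-ordered product on $\Omega$, and its kernels
have their wave front sets in $\Gamma_n$.
\end{prop}

\begin{proof}
Condition (T1) is clear, and Lemma~\ref{conelem} gives (T3) and the last
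assertion. We check that the values lie in $\calA$. Suppose that a point in
the wave front set of a coefficient of $\Tan_n(L_1,\dots,L_n)$ has all its
covectors in one closed half of the causal cone. By adding those attached
to the same vertex we get a point of $\Gamma_n$ with the same property. Its
pairing with $X_+$ or with $X_-$ is negative, which is a contradiction.

To prove (T2), let $I\subset\{1,\dots,n\}$ and work on the open set where
$z_v\notin J^-(z_{v'})$ for all $v\in I$, $v'\notin I$. Let $G'$ and $G''$
be the subgraphs induced on $I$ and on its complement. Let $u_\times$ be
the product of the $P_e\Delta_{s_e}$ over the edges between them. By
\eqref{monotone}, a nontrivial nonnegative combination of the covectors
$d\sigma$ of these edges has a positive pairing with every $X_c$. The
covectors in $\WF(u_{G'}\otimes u_{G''})$ have a nonnegative pairing. So
H\"ormander's condition holds for all products in the identity
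\[
u_G=(u_{G'}\otimes u_{G''})\,u_\times .
\]
This identity is true when all $\re s_e$ are large. The tensor product and
the product under H\"ormander's condition are hypocontinuous, and in
particular separately continuous~\cite[Theorems~4.6 and~6.1]{BDH}. We can
thus continue the identity in each of the three groups of variables and
apply (F2). By (F1), $\FP u_\times$ is the product of the corresponding
derivatives of $\omega$. Summation over the graphs gives Wick's formula for
the $\star$ product in (T2).
\end{proof}

Since $a$ is fixed globally, these prescriptions agree on overlapping
neighborhoods. They can therefore serve as the extension to the diagonal at
each step of the Epstein--Glaser induction of~\cite{BF}. The result is the
\emph{analytic time-ordered product} on $M$. Only its restriction to
$\Omega$ will matter.

\begin{lem}\label{starlem}
A $\star$ product of finitely many factors $\Tan_{n_j}$ has an expansion as
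in \textup{(T3)}. Moreover, at every point of the wave front set of its
kernels, $\sum_v\xi_v\cdot X_-(z_v)\ge0$, where the sum is over the
vertices of the leftmost factor.
\end{lem}

\begin{proof}
The kernels are products of kernels of the factors and of derivatives of
$\omega(z_v,z_{v'})$, where $v$ belongs to a factor on the left of that of
$v'$. Choose for each of these distributions a covector which is zero or in
its wave front set. If a covector of some $\omega$ is nonzero, consider the
leftmost factor that is touched by such a covector. It receives only first
components of $\WF(\omega)$, and these are positive on $X_-$. So the sum of
all the covectors is nonzero. The same is obvious if the only nonzero
covectors belong to the kernels of the factors. Hence H\"ormander's
condition holds, and the wave front set consists of such sums. Both
assertions now follow from the properties of $\Gamma_n$ and of
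$\WF(\omega)$.
\end{proof}

\section{The Hadamard form}\label{hadsect}

We now prove Theorem~\ref{main}. Let $O$ be an open neighborhood of the
origin with compact closure in $\Omega$.

\medskip
\emph{Step 1. Localization.} We use the argument of Brunetti and
Fredenhagen~\cite{BF}. Let $L'$ be the product of $L$ with a function in
$\calD(\Omega)$ that is equal to $1$ near the compact set
$J^+(\overline O)\cap J^-(\overline O)$. We can write $L=L'+L_++L_-$ with
$\supp L_\pm\cap J^\mp(\overline O)=\emptyset$. Two applications of
\eqref{bogo} give, for $\chi\in\calD(O)$,
\[
\Phi_L(\chi)=B^{-1}\star\Phi_{L'}(\chi)\star B,\qquad
B=S(L')^{-1}\star S(L'+L_-).
\]
By Lemma~\ref{stablelem}, $F\mapsto\Lambda(B^{-1}\star F\star B)$ is a
Hadamard functional, and it has the same value at $1$ as $\Lambda$. We may
thus assume that $L$ is supported in $\Omega$.

By Proposition~\ref{comparison}, passing from $T$ to $\Tan$ replaces $L$ by
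another interaction supported in $\Omega$. It replaces $\chi\Phi$ by a sum
$\sum_\beta(\partial^\beta\chi)\Phi_\beta$ that is finite at each order. So
$W$ is a finite sum of derivatives of coefficients of two-point functions
for $\Tan$. The conclusions of the next three steps are stable under
derivatives, and we prove them for $T=\Tan$. We put
$\Lambda'(F)=\Lambda(S(L)^{-1}\star F)$, which is again a Hadamard
functional.

\emph{Step 2. On the set $x\notin J^-(y)$, $W$ agrees with an element of
some $\calH_N$.} If $\supp\chi\cap J^-(\supp\chi')=\emptyset$, then
\eqref{bogo} gives
\begin{equation}\label{ordered}
\Lambda\big(\Phi_L(\chi)\star\Psi_L(\chi')\big)
=\sum_n\frac{i^n}{n!}\,
\Lambda'\big(\Tan_{n+2}(\chi\Phi,\chi'\Psi,L,\dots,L)\big).
\end{equation}
The functional $\Lambda'$ replaces the uncontracted fields of each graph by
a smooth function of the vertices. At each order, the kernel of the
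right-hand side is therefore a finite sum of terms obtained by multiplying
some $\FP u_G$ by a smooth function and integrating over the $n$ vertices
of $L$. In these variables the function has compact support. By \eqref{uG},
after auxiliary edges are inserted, each term equals $\FP\calI$ on
$\dot\Omega^2$ for an integral \eqref{defI}. It belongs to some $\calH_N$
by Proposition~\ref{intprop}(ii) and (F1).

\emph{Step 3. On the set $y\notin J^-(x)$, $\overline W$ agrees with an
element of some $\calH_N$.} Put
$\widetilde S(L)=(S(\overline L)^{-1})^*$. Its coefficients are conjugates
of sums of $\star$ products of the $\Tan_n$, so they satisfy (T3) by
Lemma~\ref{starlem}. They satisfy (T1). They also satisfy (T2), since the
inverse and the involution both reverse products. So they form a
time-ordered product $\widetilde T$ on $\Omega$.

By differentiating $\widetilde S(\overline L)^{-1}=S(L)^*$, we see that
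$\Phi_L(\chi)^*$ is the interacting field for $\widetilde T$ attached to
$\overline\Phi$, $\overline L$ and $\overline\chi$. Consequently
$\overline{W(x,y)}$ is a coefficient of a two-point function for
$\widetilde T$ in which $y$ stands on the left of $x$. Steps~1 and~2 apply
to it.

\emph{Step 4. The covector $dx^0-dy^0$ is not in $\WF(W)$.} We have
\[
\Lambda\big(\Phi_L(\chi)\star\Psi_L(\chi')\big)
=\sum_n\frac{i^n}{n!}\,
\Lambda'\big(\Tan_{n+1}(\chi\Phi,L,\dots,L)\star\Psi_L(\chi')\big).
\]
All vertices of the leftmost factor except $x$ are integrated.
Lemma~\ref{starlem} and the push-forward theorem~\cite[Theorem~6.3]{BDH}
show that $(x,y;\xi,\xi')\in\WF(W)$ implies $\xi\cdot X_-(x)\ge0$. This
fails for $\xi=dx^0$.

\emph{Step 5. Conclusion.} By Steps~2 and~3, there are distributions $W_+$
and $W_-$ of the form \eqref{form} that agree with $W$ for
$x\notin J^-(y)$ and for $y\notin J^-(x)$, respectively. Their difference
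vanishes where $\sigma>0$. By Lemma~\ref{flatlem}, $W_--W_+$ agrees off the
diagonal with a function $R\in C^\infty(O^2)$ that vanishes to infinite
order on $\{\sigma\ge0\}$. The function $R_-$ equal to $R$ for
$x\in J^-(y)$ and to $0$ elsewhere is then smooth, and
\[
u=W-W_+-R_-
\]
is supported on the diagonal.

As functions of $v$, the distributions $\sigma_+^\mu\log^j\sigma_+$ are
boundary values from the past tube. Their wave front sets contain only
covectors that are negative on future timelike
vectors~\cite[Theorem~8.1.6]{Hor}. With Step~4, this shows that
$dx^0-dy^0\notin\WF(u)$. But $u$ is supported in the hyperplane $x^0=y^0$.
After localization, its Fourier transform is a polynomial on each line
parallel to $dx^0-dy^0$, and it tends to zero at one end of this line.
Hence $u=0$. Adding $\sigma^NR_-$ to the coefficient $U_0$ of $W_+$ gives
\eqref{form}. \qed

\medskip
Note that the integer $N$ in the result is the one obtained in Step~2.

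\section{Renormalizable interactions}\label{sharpsect}

In this section we prove Theorem~\ref{sharp}. We put $N=(m+m')/2$. The
localization of Step~1 preserves the form of $L$ and its values on causal
geodesics between points of $O$. It remains to examine the terms of
\eqref{ordered}.

\subsection{The order of the pole}

An ordinary edge has $k_e=-1$. The operator $\Box$ lowers this exponent by
one only. Indeed, since $\met(d_x\sigma,d_x\sigma)=4\sigma$, the only term
of $\Box_x(e^{i\sigma/\alpha}a)$ with a factor $\alpha^{-2}$ is
\[
-4\sigma\alpha^{-2}e^{i\sigma/\alpha}a
=-4ia\,\partial_\alpha e^{i\sigma/\alpha}.
\]
After an integration by parts in \eqref{reg}, $\Box_x\Delta_s$ has the same
form as $\Delta_s$, with the exponent lowered by one and an amplitude that
is affine in $s$ and vanishes near $\alpha=1$. This can be repeated at the
other end of the edge. Polynomial factors in $s$ do not affect the
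conclusion of Proposition~\ref{intprop}.

Let $H$ be a hard block without auxiliary edges. Let $d_v$ be the number of
edges of $H\cap E$ at the vertex $v$. Put $\varepsilon_v=1$ if $v$ is a
vertex $\phi\Box\phi$ whose $\Box$ acts on an edge of $H$, and
$\varepsilon_v=0$ otherwise. Then
\[
\nu(H)=\sum_v\Big(2-\frac{d_v}2-\varepsilon_v\Big)-\frac{d_0+d_1}2,
\]
where the sum is over the vertices of $H$ that belong to $V$. Every term of
the sum is nonnegative, and $d_0\le m$, $d_1\le m'$. Hence $\nu(H)\ge-N$,
which proves (i).

The number $\nu(H)$ is an integer. If it equals $-N$, then all the fields
at all the vertices of $H$ are contracted inside $H$. In that case
$H\cap E$ is the whole connected component of the terminals in the original
graph, and this component has no uncontracted field.

Collect the graphs of \eqref{ordered} in which the components of the
terminals have no uncontracted field. By (F2), the other components factor
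out and add up to $S(L)$. These graphs therefore contribute
$\Lambda'(S(L))W_0=\Lambda(1)W_0$, where $W_0$ does not depend on
$\Lambda$. All other graphs contribute elements of $\calH_{N-1}$. This
proves (ii).

\subsection{The Penrose limit}

Let $g_\Box=0$ and $\Lambda(1)=1$. By the preceding argument, the values of
the $U_j$ on the cone come only from graphs without uncontracted fields in
which all vertices of $V$ are quartic and $E\cup\{e_*\}$ is a single block
$H_e$. They are given by the residue at $\zeta=-N$ in \eqref{barnes}. The
smaller hard blocks have $\nu>-N$, so the polar part of \eqref{mellin} at
this point involves only $\kappa_0$ and the restriction of $A$ to $t_e=0$.

Letting $t_e$ tend to zero scales all the $\alpha_f$ by a common factor.
This restriction is thus given by the first term of the ordinary stationary
phase formula at $z^*$. It depends only on $\alpha$ and on the following
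data: the values $g_4(\gamma(p_v))$, the van Vleck determinants between
points of $\gamma$, and the determinant and signature of the Hessian of
$\Theta_\alpha$, computed in frames of unit volume.

Complete $e_1,e_2$ to a parallel frame $(\dot\gamma,\mathbf l,e_1,e_2)$,
where $\mathbf l$ is null, orthogonal to $e_1$ and $e_2$, and
$\met(\dot\gamma,\mathbf l)=-1$. In this frame the Jacobi equation is
triangular. Affine multiples of $\dot\gamma$ are solutions. The
$\mathbf l$-component of any solution is affine. When it vanishes, the
components along $e_1,e_2$ satisfy the equation defined by the tidal
matrix. Hence the van Vleck determinants depend only on the tidal matrix.

For $r<r'$, the covariant Hessian of $\sigma$ at $(\gamma(r),\gamma(r'))$
is $2(r'-r)$ times the index form of the Jacobi field with the given end
values. The case $r=r'$ follows by continuity. The curvature term of the
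index form vanishes when one of its arguments is $\dot\gamma$. We order the
components of $h$ as those along $\dot\gamma$, along $\mathbf l$ and along
$e_1,e_2$. The Hessian of $\Theta_\alpha$ then has the block form
\[
\begin{pmatrix}0&-Q_0&0\\-Q_0&*&*\\0&*&Q_\perp\end{pmatrix},
\]
where $Q_0$ is the matrix of $2D$ and $Q_\perp$ depends only on $\alpha$
and on the tidal matrix. Its determinant is $\pm(\det Q_0)^2\det Q_\perp$
and its signature is that of $Q_\perp$. This proves (iii). \qed

\section{Appendix: Technical results}

The lemmas below are standard or close to standard. We prove them in the
form in which they were used.

\subsection{Analytic continuation in $\calD'_\Gamma$}

\begin{lem}\label{twoconst}
Let $u$ be holomorphic on a connected open set $\calU\subset\bbC^k$ with
values in $\calD'$. If $u$ is bounded in $\calD'_\Gamma$ on some ball of
$\calU$, then it is holomorphic on $\calU$ with values in $\calD'_\Gamma$.
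\end{lem}

\begin{proof}
Let $\chi$ be a test function and $\Xi$ a closed cone with
$(\supp\chi\times\Xi)\cap\Gamma=\emptyset$. For $\xi\in\Xi$, the
holomorphic functions $\varphi_\xi(s)=\widehat{\chi u(s)}(\xi)$ decrease
rapidly in $\xi$ on the ball. By the Banach--Steinhaus theorem, they grow
at most polynomially in $\xi$ on each compact subset of $\calU$. Given a
compact set $K\subset\calU$, the three circles theorem, applied along
chains of balls, gives a compact set $K'\subset\calU$ and $\vartheta>0$
with
\[
\sup_K|\varphi_\xi|\le
\big(\sup_{\text{ball}}|\varphi_\xi|\big)^\vartheta
\big(\sup_{K'}|\varphi_\xi|\big)^{1-\vartheta}.
\]
So $u$ is locally bounded in $\calD'_\Gamma$. By Cauchy's estimates, its
Taylor series converge in $\calD'_\Gamma$.
\end{proof}

\subsection{Hadamard functionals}

\begin{lem}\label{stablelem}
If $\Lambda$ is a Hadamard functional and $B\in\calA$, then
$F\mapsto\Lambda(B\star F)$ and $F\mapsto\Lambda(F\star B)$ are Hadamard
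functionals.
\end{lem}

\begin{proof}
The kernels of the first functional are finite sums of distributions
\[
\int B_p(y_1,\dots,y_k,y')\prod_{j=1}^k\omega(y_j,x_j)\,
\Lambda_{p'}(y',x')\,dy\,dy' .
\]
A singularity could only come from a point of $\WF(B_p)$ whose covectors
vanish at $y'$ and lie in one closed half of the causal cone at the $y_j$.
There is no such point. The second functional is treated in the same way.
\end{proof}

\subsection{Comparison of time-ordered products}

The next result is the main theorem of renormalization of Popineau and
Stora~\cite{PS}; see also~\cite{HW1,BDF}.

\begin{prop}\label{comparison}
Let $T$ be a time-ordered product on $\Omega$. There are symmetric
multilinear maps $Z_k$ from local fields with compact support in $\Omega$
to such fields, with $Z_1=\mathrm{id}$, such that
\begin{equation}\label{SZ}
T_n(L_1,\dots,L_n)=\sum_\pi
\Tan_{|\pi|}\Big(\big(Z_{|I|}((L_v)_{v\in I})\big)_{I\in\pi}\Big),
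\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Moreover,
$Z_k(\chi_1\Phi_1,\dots,\chi_k\Phi_k)$ is a locally finite sum of terms
$\Phi_\beta\prod_v\partial^{\beta_v}\chi_v$, where the $\Phi_\beta$ are
local fields independent of the $\chi_v$.
\end{prop}

\begin{proof}
For any maps $Z_k$ of this type, the right-hand side of \eqref{SZ} is a
time-ordered product. Suppose that \eqref{SZ} holds below the order $n$,
and put provisionally $Z_n=0$. Fix monomials $\Phi_1,\dots,\Phi_n$ in the
derivatives of $\phi$. For $L_v=\chi_v\Phi_v$, the difference of the two
sides at order $n$ is $\langle u[\phi],\otimes_v\chi_v\rangle$, where
\[
u[\phi]=\sum_ku_k\prod_v\Phi_{k,v}[\phi](z_v)
\]
is as in (T3). Any configuration outside the total diagonal splits into two
nonempty parts, the first of which does not meet the past of the second. By
(T2) and the induction hypothesis, $u[\phi]$ is supported on the diagonal
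for every $\phi$.

Take first for $\phi$ a polynomial of degree at most $r$, with coefficient
vector $c$. Then $u[\phi]=\sum_\beta c^\beta u'_\beta$, where each
$u'_\beta$ is supported on the diagonal and has its wave front set conormal
to it. Such a distribution is a locally finite sum of derivatives of the
Dirac distribution of the diagonal, with smooth coefficients.

For a general $\phi$, let $c(z_1)$ be the coefficient vector of its Taylor
polynomial at $z_1$. The distribution
$u[\phi]-\sum_\beta c(z_1)^\beta u'_\beta$ is supported on the diagonal. It
is a sum of products of the $u_k$ with functions that vanish on the
diagonal to an order tending to infinity with $r$. Hence it is zero near
any given compact set when $r$ is large. The difference at order $n$ is
therefore the integral of a local field of the stated type. We extend this
field multilinearly, symmetrize it, and call it $Z_n$.
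\end{proof}

\subsection{Uniqueness of the coefficients}

\begin{lem}\label{flatlem}
If a distribution of the form \eqref{form} vanishes where $\sigma>0$, then
its coefficients are flat on $\{\sigma=0\}$. Off the diagonal, it agrees
with a function that is smooth on $O^2$ and flat on $\{\sigma=0\}$.
\end{lem}

\begin{proof}
Near a point of the cone outside the diagonal, $\sigma$ is a coordinate.
The uniqueness of asymptotic expansions in the functions
$\sigma^{k/2}\log^j\sigma$ as $\sigma\to0^+$ shows that the coefficients
are flat at this point. By continuity they are flat on the diagonal too.
Since $|\sigma|\ge(|\mathbf v|-|v^0|)^2$, they are locally $O(|\sigma|^k)$
for every $k$, and so are their derivatives. Their products with powers and
logarithms of $\sigma$ are therefore smooth and flat on the cone.
\end{proof}

\end{document}
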